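\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}

\title{Tilting-completion for string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every almost-tilting module over a string algebra can be completed to a tilting module, and we determine the optimal bound on the number of its complements. Over string algebras of rank $n$ the maximum is $2n$ for even $n$ and $2n-1$ for odd $n$. Over gentle algebras it is $2n-1$ for every $n$. This extends and sharpens a theorem of Chang, who proved completion and the bound $2n$ for gentle algebras. The main tool is a study of infinite strings on the universal cover.
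\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Tilting modules are a basic source of derived equivalences \cite{H87,M86}, and they are often built one summand at a time. One then wants to know whether a given set of summands can be completed, and in how many ways. This paper answers both questions over string algebras when a single summand is missing.

We follow the terminology of \cite{C24}. Let $A$ be a finite-dimensional algebra. Write $|M|$ for the number of non-isomorphic indecomposable summands of a module $M$, and call $n=|A|$ the \emph{rank} of $A$. A finite-dimensional module $T$ is \emph{tilting} if
\begin{enumerate}
\item[(T1)] $\pd T<\infty$;
\item[(T2)] $\Ext^i_A(T,T)=0$ for all $i>0$;
\item[(T3)] $A$ has a finite coresolution by modules in $\add T$.
\end{enumerate}
A multiplicity-free module $M$ satisfying (T1) and (T2) is \emph{pre-tilting}. It is \emph{almost-tilting} if moreover $|M|=n-1$, and \emph{partial-tilting} if it is a summand of a tilting module. A \emph{complement} to an almost-tilting module $M$ is an indecomposable module $X$ such that $M\oplus X$ is tilting. Complements are counted up to isomorphism.

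Pre-tilting modules are partial-tilting when their projective dimension is at most one \cite{B81}, and when $A$ is representation-finite \cite{RS89}. Rickard and Schofield \cite{RS89} gave a counterexample with $n-2$ summands. Recently Chang and Tang \cite{CT26} found an almost-tilting module with no complement over a quasi-hereditary algebra. So a completion theorem for almost-tilting modules needs a hypothesis on the algebra.

The number of complements is tied to the homological conjectures. It is finite for all projective almost-tilting modules exactly when the generalized Nakayama conjecture holds for the algebra \cite{BS98,HU98}; a counterexample to that conjecture is announced in \cite{O26}. Happel conjectured that a finite number of complements never exceeds $2n-1$. Mantese \cite{M05} proved this for left serial algebras, and proved finiteness for projective almost-tilting modules over monomial algebras. She also found an example with $n=2$ and four complements, after which the conjectured bound became $2n$.

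The closest earlier work is that of Chang \cite{C24}. Using a surface model, he proved that an almost-tilting module over a gentle algebra has at least one and at most $2n$ complements, and he asked whether $2n$ is attained. We extend both assertions to string algebras and find the exact bounds.

\begin{thmA}[Theorem \ref{thm:completion}]
Every almost-tilting module over a string algebra is partial-tilting.
\end{thmA}

\begin{thmB}[Theorems \ref{thm:bound} and \ref{thm:sharp}]
Let $n\geq 1$. The largest number of complements to an almost-tilting module is
\begin{enumerate}[\rm(1)]
\item $2n$ over string algebras of even rank $n$;
\item $2n-1$ over string algebras of odd rank $n$;
\item $2n-1$ over gentle algebras of rank $n$.
\end{enumerate}
Each maximum is attained by a projective module over a connected algebra.
\end{thmB}

Thus Chang's question has a negative answer, and Happel's original bound is correct and sharp for gentle algebras. For string algebras the original bound holds exactly in odd rank, and the modified one always holds. Theorem A does not extend to fewer summands: by \cite{C24}, completion fails over some gentle algebra for every $n\ge3$ and every number of summands between $1$ and $n-2$.

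For Theorem A we complete a pre-tilting module on the universal cover, allowing infinite strings. Infinitely generated completions exist in general \cite{AC02}; ours consists of eventually periodic strings. The idea of approximating by such strings is due to Huisgen-Zimmermann and Smal{\o} \cite{HS05}, who used it for the category of modules of finite projective dimension. We show that at most $n$ of our strings are not periodic, and that if an infinite string occurs, then at least two infinite non-periodic ones do. With $n-1$ places already taken, there is no room for them.

For Theorem B we turn $r+1$ complements into a non-projective module $W$ of finite projective dimension with $\Ext^i_A(W,A)=0$ for $0<i<r$. Its syzygies give a chain of perfect pairs in the sense of Chen, Shen and Zhou \cite{CSZ18}, and we bound the length of this chain. The parity of $n$ enters as the sign of a permutation.

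Section 1 collects the background. Section 2 proves Theorem A in Subsections 2.1 and 2.2, and Theorem B in Subsections 2.3 and 2.4. The Appendix contains the combinatorial estimate used for Theorem B.

\section{Preliminaries}

We work over an algebraically closed field $\Bbbk$ with right modules, and compose paths from left to right. The $\Bbbk$-duality is $D$.

\subsection{String algebras}\label{sec:string}

A \emph{string algebra} is a finite-dimensional algebra $A=\Bbbk Q/I$, with $I$ generated by paths of length at least two, such that:
\begin{enumerate}[\rm(1)]
\item at most two arrows start, and at most two arrows end, at each vertex;
\item for each arrow $a$ there is at most one arrow $b$ with $ab\neq0$, and at most one arrow $c$ with $ca\ne0$.
\end{enumerate}
It is \emph{gentle} if $I$ is generated by paths of length two and (2) also holds for the composable pairs with product zero. The indecomposable $A$-modules are string and band modules \cite{BR87}. Band modules have self-extensions, so pre-tilting modules are sums of string modules.

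Let $p$ be a nonzero path of positive length. Let $R(p)$ be the set of nonzero paths $q$ that start where $p$ ends and satisfy $pq=0$, and that have no shorter initial subpath with this property. Define $L(p)$ dually. Then
\begin{equation}\label{eq:syz}
\Omega(pA)\cong\bigoplus_{q\in R(p)}qA .
\end{equation}

\subsection{Lines on the universal cover}\label{sec:lines}

Assume that $Q$ is connected. Its universal cover $\widetilde Q$ is a tree on which the free group $G=\pi_1(Q)$ acts freely, with $n$ orbits of vertices. Let $\cale$ be the abelian category of representations of $\widetilde Q$ that satisfy the lifted relations and are finite-dimensional at each vertex. It has enough projectives and injectives; the indecomposable ones are denoted by $P_v$ and $I_v$. The push-down functor $\pi$ is exact and preserves projectives \cite{G81}. For finite-dimensional $X,Y\in\cale$ we have
\begin{equation}\label{eq:cover}
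\Ext^i_A(\pi X,\pi Y)\cong\bigoplus_{g\in G}\Ext^i_\cale(X,gY).
\end{equation}

A \emph{line} is a connected subgraph of $\widetilde Q$, finite or infinite, in which each vertex has at most two neighbours and which contains no zero path. We identify it with the representation that has $\Bbbk$ at its vertices and identities on its arrows. String modules are the push-downs of finite lines. By \cite[Theorem 1.2]{CB18}, every object of $\cale$ is a direct sum of lines, since a tree carries no bands. Such a sum is finite at each vertex, so it is also a product.

For lines $X,Y$, a morphism $X\to Y$ is a single scalar on the connected set $X\cap Y$. Hence $\dim\Hom(X,Y)\le1$, with equality if and only if
\begin{enumerate}
\item[(H)] $X\cap Y\neq\emptyset$, no arrow of $X$ enters $X\cap Y$ from outside, and no arrow of $Y$ leaves $X\cap Y$.
\end{enumerate}
Suppose $X$ and $Y$ share a segment with at least one arrow, and fix its left and right sides. If they part at a vertex on the right, each of them continues by an outgoing arrow, stops, or continues by an incoming arrow. By the string conditions they behave differently there. The rule
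\[
\text{outgoing}<\text{stop}<\text{incoming}
\]
defines a lexicographic total order on right continuations, and likewise on left ones. Condition (H) says that $X\le Y$ on both sides.

A \emph{peak} of a line is a vertex where two of its arrows start. A \emph{deep} is a vertex where two of them end. Every ray in a line contains infinitely many of each.

\begin{lemma}\label{lem:cut}
Let $v$ be a peak of a line $X$. Let $X^+$ be obtained by replacing the part of $X$ to the left of $v$ with the maximal nonzero path that begins with the same arrow. Define $X^-$ symmetrically. Then there is an exact sequence
\[
0\to P_v\to X^+\oplus X^-\to X\to0 .
\]
Dually, a deep $v$ gives lines $X_+$, $X_-$ and an exact sequence $0\to X\to X_+\oplus X_-\to I_v\to0$.
\end{lemma}

\begin{proof}
A maximal outgoing path is the least continuation, so the four maps exist by (H). After one change of sign, the sequence at a vertex is zero, an isomorphism between two consecutive terms, or $0\to\Bbbk\to\Bbbk^2\to\Bbbk\to0$.
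\end{proof}

An \emph{end} always means an end of the tree, that is, a class of rays that eventually coincide. A line has at most two ends. The stabilizer of an end is trivial or infinite cyclic, and in the second case a generator translates along an axis having this end.

Let $X$ be a finite sum of lines and $\xi$ an end. Far along a ray to $\xi$ all arrows act invertibly on $X$, and we call the common vector space the \emph{germ} $X_\xi$. Taking germs is exact, and $\dim X_\xi$ is the number of summands with the end $\xi$.

The cokernel of a morphism $X\to Y$ between finite sums of lines is again a finite sum of lines, whose ends are among those of $Y$. Indeed, outside a finite subtree it is supported on finitely many rays along which the arrows act invertibly. So each of its summands meets that subtree.

\subsection{Complements}

The following holds over any finite-dimensional algebra; see \cite{CHU94,H95,BS98}.

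\begin{proposition}\label{prop:CHU}
Let $M$ be almost-tilting and partial-tilting. Its complements form a finite or infinite list $X_0,X_1,\dots$ with non-split exact sequences
\[
0\to X_i\to E_i\to X_{i+1}\to0,\qquad E_i\in\add M .
\]
A complement that is cogenerated by $M$ is not the last one in the list.
\end{proposition}

\section{Tilting modules over string algebras}

\subsection{Approximations by eventually periodic lines}

Let $A$ be a connected string algebra and $M$ a pre-tilting module with $\pd M=d$. A \emph{lift} is a finite line whose push-down is a summand of $M$. Put
\begin{align*}
\calc&=\{N\in\cale\mid \Ext^{>0}(Z,N)=0\text{ for all lifts }Z\},\\
\calx&=\{X\in\cale\mid \Ext^{>0}(X,N)=0\text{ for all }N\in\calc\}.
\end{align*}
Both classes are $G$-invariant and closed under extensions and summands. By \eqref{eq:cover} they contain all lifts. The class $\calc$ contains the injectives and is closed under cosyzygies. It contains all $d$-th cosyzygies, so objects of $\calx$ have projective dimension at most $d$.

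Choose $\ell$ larger than the Loewy length of $A$, and such that the minimal projective resolution of each lift is supported on a subtree of diameter at most $\ell$. An object lies in $\calc$ as soon as it agrees, on each such subtree, with some object of $\calc$. This has two consequences.
\begin{enumerate}
\item[(L1)] A line that is a pointwise limit of lines in $\calc$ lies in $\calc$.
\item[(L2)] Let two lines in $\calc$ share a segment $J$ with more than $\ell$ arrows. Their \emph{splice}, which follows the first to the left of $J$ and the second to the right of $J$, is a line in $\calc$.
\end{enumerate}

Call an end \emph{good} if it is an end of a line in $\calc$ and has non-trivial stabilizer.

\begin{lemma}\label{lem:approx}
A line $X$ whose ends are good has a left $\calc$-approximation $X\to Y$ in which $Y$ is a finite sum of lines whose ends are good.
\end{lemma}

\begin{proof}
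Objects of $\calc$ are products of lines in $\calc$. So it suffices to find finitely many suitable lines through which all nonzero morphisms $X\to N$ factor, where $N\in\calc$ is a line.

Let $\xi$ be an end of $X$, say on the right, and let $Z\in\calc$ be a line with this end. Choose a deep $v$ in the interior of their common ray. The line $X_+=Z_+$ lies in $\calc$ by Lemma \ref{lem:cut}, and its only end is $\xi$. By (H), if $X\cap N$ lies strictly to the right of $v$, then $X\to N$ factors through $X\to X_+$. Do this for each end of $X$. Let $K$ be a finite segment of $X$ containing the chosen deeps and the terminal vertices of $X$. It remains to treat the lines $N$ that meet $K$.

Let $\widehat K$ be the finite subtree of vertices at distance at most $\ell+1$ from $K$. Divide the remaining lines $N$ into finitely many classes according to the segment $J=N\cap\widehat K$. If $J$ has at most $\ell$ arrows, then $N=J$, and we put $Y_J=J$.

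Otherwise the class is closed under limits and under splicing along $J$. This follows from (L1) and (L2), because (H) is checked one arrow at a time. By compactness, one member has the least right continuation and one has the least left continuation. Their splice $Y_J$ lies in the class and satisfies $Y_J\le N$ on both sides for every member $N$. The composite $X\to Y_J\to N$ is nonzero on $J\cap K$, so $X\to N$ factors through $Y_J$.

Finally, let $\xi$ be an end of $Y_J$ that is not an end of $X$, say on the right. Consider segments $J'$ of $Y_J$ with $\ell+1$ arrows, far along $\xi$. Splicing along $J'$ does not leave the class. Hence beyond $J'$ the line $Y_J$ is the least right continuation of $J'$ among all lines in $\calc$. There are finitely many $G$-orbits of oriented segments of this length, so some $g\neq1$ carries one such segment to another. It also matches their least continuations, and therefore fixes $\xi$.
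\end{proof}

Let $\calx_0$ consist of the finite sums of lines in $\calx$ whose ends are good. Let $\calp$ be the set of lines in $\calx_0\cap\calc$. It is $G$-invariant and contains the lifts. The next proof is the standard construction of \cite{AR91}.

\begin{proposition}\label{prop:cores}
Every $X\in\calx_0$ has an exact sequence
\[
0\to X\to T^0\to\cdots\to T^d\to0,\qquad T^i\in\add\calp,
\]
in which all cokernels lie in $\calx_0$.
\end{proposition}

\begin{proof}
Take an approximation $X\to Y$ from Lemma \ref{lem:approx}. It is injective because $\calc$ contains the injectives. Since $\End(Y)$ is finite-dimensional, we may assume that it is left minimal. By Wakamatsu's lemma its cokernel $Z$ satisfies $\Ext^1(Z,\calc)=0$. As $\calc$ is closed under cosyzygies, $Z\in\calx$. Hence $Z\in\calx_0$ and $Y\in\add\calp$. Now repeat with $Z$. By dimension shifting, the $d$-th cokernel lies in $\calc$.
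\end{proof}

\subsection{Almost-tilting modules are partial-tilting}

We keep the notation above. A $G$-orbit of lines is \emph{free} if its stabilizers are trivial. A line with non-trivial stabilizer is the axis of an element of $G$. So lines with at most one end have free orbits.

\begin{lemma}\label{lem:count}
The set $\calp$ contains at most $n$ free orbits.
\end{lemma}

\begin{proof}
Since $\Ext^{>0}(\calp,\calp)=0$, the functor $K^b(\add\calp)\to D^b(\cale)$ is fully faithful. By Proposition \ref{prop:cores} its essential image contains $\calx_0$. As $\add\calp$ is Krull--Schmidt, every $X\in\calx_0$ has a class $[X]$ in the permutation module $\mathbb Z\calp$, and these classes are additive on short exact sequences.

Embed the free group $G$ in the multiplicative group of the quaternions $\mathbb H$; this is possible because $SU(2)$ contains non-abelian free groups. The dimension of
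\[
V=\mathbb H\otimes_{\mathbb ZG}\mathbb Z\calp
\]
over $\mathbb H$ is at least the number of free orbits. The classes $[P_v]$ span a subspace $V'$ of dimension at most $n$. We show that $V'=V$.

A finite line in $\calx$ has a finite projective resolution, so its class lies in $V'$. Cutting a line of $\calx_0$ at a peak gives two lines of $\calx_0$, by Lemma \ref{lem:cut}. Cutting far along each end, we are reduced to lines $Z=X^+$ with a single end $\xi$. We may assume that the cut is made at a peak $v$ in the interior of a ray of $X$ that lies on the axis of an element $g\neq1$ translating towards $\xi$. Now cut $Z$ at $gv$. Then $Z^+=gZ$ and $Z^-$ is finite, so
\[
(1-g)[Z]=[Z^-]-[P_{gv}]\in V'.
\]
Since $1-g$ is invertible in $\mathbb H$, we get $[Z]\in V'$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\calp$ contains an infinite line, then it contains at least two free orbits of infinite lines.
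\end{lemma}

\begin{proof}
Cutting an infinite line of $\calp$ gives a line of $\calx_0$ with exactly one end. Take germs in its coresolution. The alternating sum of the numbers of ends of the terms is $1$. So some $Y\in\calp$ has exactly one end $\xi$, and its orbit is free. Suppose that every infinite line of $\calp$ outside this orbit is an axis.

Let $g$ generate the stabilizer of $\xi$, and let $B$ be its axis, with ends $\xi$ and $\xi'$. It is a limit of translates $g^iY$, so it is a line in $\calc$. An axis that shares an end with $B$ equals $B$. Also $\xi'\notin G\xi$, because $g$ is not conjugate to $g^{-1}$. Hence the only lines of $\calp$ having infinite intersection with $B$ are the $g^iY$ and possibly $B$.

Put $\eta=\xi$ if $\Hom(Y,B)\neq0$, and $\eta=\xi'$ otherwise. In both cases, a line $Z\in\calp$ has the end $\eta$ if and only if $Z\cap B$ is infinite and $\Hom(Z,B)\neq0$. For $T\in\add\calp$ this gives two facts.
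\begin{itemize}
\item Every linear map $T_\eta\to B_\eta$ is induced by a morphism $T\to B$.
\item A morphism $T\to B$ with zero germ at $\eta$ vanishes on every summand having infinite intersection with $B$.
\end{itemize}

Let $v$ be a vertex of $B$, and let $T^\bullet$ be a coresolution of $P_v$ as in Proposition \ref{prop:cores}. A nonzero morphism $P_v\to B$ extends to $\varphi\colon T^0\to B$. The map $T^0_\eta\to T^1_\eta$ is injective, since $(P_v)_\eta=0$. After subtracting a morphism that factors through $T^1$, we may therefore assume that $\varphi$ has zero germ at $\eta$. So there is a line $Z_v\in\calp$ with $Z_v\cap B$ finite and a morphism $Z_v\to B$ that is nonzero at $v$. Choose these lines so that $Z_{gv}=gZ_v$.

Let $E$ be the direct sum of all the $Z_v$ and of all lifts with a nonzero morphism to $B$. A vertex of the tree lies in $Z_v$ only if the nearest vertex of $B$ does, and this happens for finitely many $v$. Hence $E$ lies in $\cale$, and thus in $\calc$. The natural morphism $E\to B$ is surjective, and every morphism from a lift to $B$ factors through it. So its kernel lies in $\calc$.

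Cut $Y$ at a peak far along $\xi$. This gives a line $Y^+=B^+$ in $\calx$ with a nonzero morphism to $B$, and this morphism lifts to $E$. So some composite $Y^+\to Z\to B$ is nonzero, where $Z$ is one of the lines in $E$. It is then nonzero on the whole infinite set $Y^+\cap B$. This is impossible, because $Z\cap B$ is finite.
\end{proof}

\begin{theorem}\label{thm:completion}
Every almost-tilting module over a string algebra is partial-tilting.
\end{theorem}

\begin{proof}
First let $A$ be connected and $M$ pre-tilting. The lifts form $|M|$ free orbits of finite lines in $\calp$. So $|M|\le n$ by Lemma \ref{lem:count}. If $|M|\ge n-1$, then Lemmas \ref{lem:count} and \ref{lem:two} show that $\calp$ consists of at most $n$ orbits, all of finite lines. Let $T$ be the sum of their push-downs, one for each orbit. It has $M$ as a summand and $\pd T\le d$. It satisfies (T2) by \eqref{eq:cover}, and (T3) by Proposition \ref{prop:cores} applied to the $P_v$.

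For general $A$, the inequality $|M|\le n$ holds in every block. So an almost-tilting module lacks at most one summand in each block, and we complete it block by block.
\end{proof}

\subsection{Bounds on the number of complements}

In the next two lemmas $A$ is any finite-dimensional algebra, and $M,X_i$ are as in Proposition \ref{prop:CHU}. Put $T_i=M\oplus X_i$. By \cite{H87}, the functor $\mathbf R\!\Hom(T_i,-)$ is an equivalence $D^b(A)\to D^b(\End T_i)$. Let $S\in D^b(A)$ correspond to the simple $\End T_0$-module at $X_0$. For projective $M$ the following criterion goes back to \cite{BS98,HU98}.

\begin{lemma}\label{lem:grade}
The module $M$ has at least $r+1$ complements if and only if $\Hom(DA,S[j])=0$ for all $j<r$.
\end{lemma}

\begin{proof}
We have $\Hom(M,S[j])=0$ for all $j$. By Proposition \ref{prop:CHU}, therefore, $\Hom(X_i,S[j])$ is $\Bbbk$ for $j=i$ and zero otherwise. So $S[i]$ corresponds to the simple $\End T_i$-module $S_i$ at $X_i$, and
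\[
\Hom(DA,S[j])\cong\Ext^{j-i}_{\End T_i}(\Hom(T_i,DA),S_i).
\]
If $X_i$ exists, this vanishes for $j<i$. Suppose that it also vanishes for $j=i$. Then the projective cover of $\Hom(T_i,DA)$ comes from $\add M$, so every morphism $X_i\to DA$ factors through $\add M$. Hence $X_i$ is cogenerated by $M$, and $X_{i+1}$ exists.
\end{proof}

\begin{lemma}\label{lem:W}
If $M$ has at least $r+1\geq2$ complements, then there is a non-projective module $W$ with $\pd W<\infty$ and $\Ext^i_A(W,A)=0$ for $0<i<r$.
\end{lemma}

\begin{proof}
Condition (T3) for $T_0$ gives $H^j(S)=\Hom(A,S[j])=0$ for $j>0$. Let $J^\bullet$ be a bounded below resolution of $S$ by finite-dimensional injectives, and put $C^\bullet=\Hom_A(DA,J^\bullet)$. This is a bounded below complex of projectives, and the Nakayama functor sends it back to $J^\bullet$. By Lemma \ref{lem:grade} it is exact in degrees less than $r$.

So $C^{\le r}$ is a finite projective resolution of $W=\operatorname{coker}(C^{r-1}\to C^r)$, and
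\[
D\Ext^i_A(W,A)\cong H^{r-i}(S)\qquad(i\ge1).
\]
This vanishes for $0<i<r$. It is nonzero for some $i\ge r$, because $S\ne0$.
\end{proof}

The following estimate is proved in the Appendix.

\begin{proposition}\label{prop:estimate}
Let $A$ be a string algebra of rank $n\ge2$. Let $W$ be a non-projective module with $\pd W<\infty$ and $\Ext^i_A(W,A)=0$ for $0<i<r$. Then $r\le2n-1$, and equality is possible only for even $n$.
\end{proposition}

For gentle algebras we also use the surface model of \cite{C23}, which is summarized in the preliminaries of \cite{C24}. We need only the following facts.
\begin{itemize}
\item The surface of a gentle algebra of rank $n$ is cut by $n$ arcs into polygons. Each polygon contains exactly one marked point and has at least one of these arcs as a side.
\item A string module of finite projective dimension is a curve between marked points on the boundary. Each of its endpoints has a \emph{weight} in $\{0,\dots,m-1\}$, where $m$ is the number of arc sides of the polygon containing that point.
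\item If two such curves have endpoints at the same point with weights differing by $i>0$, there is a nonzero $\Ext^i$ between the two modules in one direction. For $i\ge2$, every nonzero $\Ext^i$ between such modules arises in this way.
\end{itemize}

\begin{theorem}\label{thm:bound}
An almost-tilting module over a string algebra $A$ of rank $n$ has at most $2n$ complements. It has at most $2n-1$ if $n$ is odd or if $A$ is gentle.
\end{theorem}

\begin{proof}
If $n=1$, then $A$ is local, modules of finite projective dimension are projective, and there is one complement. For $n\geq2$, Lemma \ref{lem:W} and Proposition \ref{prop:estimate} give everything except the gentle case.

Suppose that $A$ is gentle, $n\ge2$, and $X_r$ exists for $r=2n-1$. Dimension shifting gives
\[
\Ext^r(X_r,X_0)\cong\Ext^1(X_1,X_0)\ne0 .
\]
So $X_r$ and $X_0$ have endpoints at a common point with weights differing by $r$. The polygon of this point has at least $2n$ arc sides, which is the total number. Hence there is only one marked point. As $M\neq0$, some summand of $M$ has an endpoint there, of weight $w$ say. Since $T_0$ and $T_r$ satisfy (T2), all endpoints of $X_0$ and $X_r$ have weight $w$. This is a contradiction.
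\end{proof}

\subsection{Algebras that attain the bounds}

\begin{theorem}\label{thm:sharp}
For every $n\ge1$ there is a connected gentle algebra of rank $n$ with a projective almost-tilting module that has $2n-1$ complements. For every even $n$ there is a connected string algebra of rank $n$ with such a module that has $2n$ complements.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. By Theorem \ref{thm:bound}, only lower bounds are needed. Let $v$ be a vertex at which exactly one arrow ends, and let $M=(1-e_v)A$. Then $X_0=e_vA$, and $S$ is the simple module at $v$. Suppose that there are paths $p_1,\dots,p_r$, where $p_r$ is the arrow ending at $v$, such that
\begin{equation}\label{eq:ex}
R(p_r)=\emptyset,\qquad R(p_i)=\{p_{i+1}\},\quad L(p_{i+1})=\{p_i\}\quad(1\le i<r).
\end{equation}
Right multiplication by $p_r,\dots,p_1$ gives the first $r$ differentials of a projective resolution of $DS$. Its $A$-dual is exact in degrees less than $r$. So $\Ext^j_A(DA,S)=0$ for $j<r$, and $M$ has at least $r+1$ complements by Lemma \ref{lem:grade}.

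Given a sequence of vertices in which none occurs more than twice, draw an arrow from each term to the next. Declare a product of two arrows to be nonzero exactly when they are consecutive in the sequence. This defines a gentle algebra. For even $m\geq0$ we use the sequences
\begin{align*}
&(1,\dots,m,1,\dots,m,v)&&\text{for }n=m+1\geq3,\\
&(0,1,\dots,m,1,\dots,m,v,0)&&\text{for }n=m+2 .
\end{align*}
Let $a_i,b_i\colon i\to i+1$ be the arrows of the first and the second run through $1,\dots,m$, and let $c\colon m\to1$ join the two runs. Let $y$ be the arrow ending at $v$. For even $n$, let $z\colon v\to0$ and, if $m>0$, let $u\colon0\to1$ be the remaining arrows.

For odd $n$, the $2n-2$ arrows
\[
b_1,a_2,b_3,\dots,b_{m-1},\ c,\ a_1,b_2,a_3,\dots,a_{m-1},\ y
\]
satisfy \eqref{eq:ex}. For even $n$, put $z,u$ in front of this list, or take the list $z,y$ if $m=0$. Again we get $2n-2$ arrows satisfying \eqref{eq:ex}. This gives $2n-1$ complements.

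Now let $n$ be even, and write the maximal nonzero path from $0$ to $0$ as $wz$. Add a loop $x$ at $0$ and the relations $x^2=0$ and $xwz=0$. The result is a string algebra. The previous list still satisfies \eqref{eq:ex}, and now $L(z)=\{xw\}$ and $R(xw)=\{z\}$. Putting $xw$ in front gives $r=2n-1$, and hence $2n$ complements.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:estimate}. We may assume that $W$ is indecomposable and that $r\ge\max\{4,2n-1\}$. We must show that $r=2n-1$ and that $n$ is even.

\subsection{A chain of paths}

Take two \emph{half-edges} $h,\bar h$ over each vertex, so $2n$ in all. As with the signs of \cite{BR87}, lift source and target to injective maps $s,t$ from arrows to half-edges such that $ab\neq0$ implies $t(a)=s(b)$. A half-edge is a \emph{source} if it lies in the image of $s$, a \emph{target} if it lies in the image of $t$, and \emph{isolated} if it is neither.

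A path $a_1\cdots a_m$ is \emph{straight} if $t(a_i)=s(a_{i+1})$ for all $i$. Nonzero paths are straight. A \emph{straight relation} is a straight zero path whose proper subpaths are nonzero. At most one starts, and at most one ends, at each half-edge. So $F(s(\rho))=t(\rho)$, for straight relations $\rho$, defines a partial injection $F$. Let $\sS$ be the set of sources outside $\dom F$, and $\sE$ the set of targets outside $\im F$. Then
\[
|\sS|=|\sE| .
\]
If a straight path has $s=t$, then one of its powers contains a straight relation.

From now on, a \emph{path} without further qualification is nonzero and of positive length. Write $\pd p$ for $\pd pA$, and write $p\to q$ if $q\in R(p)$. By \eqref{eq:syz}, a finite value of $\pd$ strictly decreases along $\to$. In particular, no cycle of $\to$ can be reached from a path of finite $\pd$. The following rules and their duals are immediate.
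\begin{enumerate}
\item[(R1)] If an arrow $a$ starts at $\overline{t(p)}$, then $p\to a$. Apart from this arrow, $R(p)$ has at most one element, and that element starts at $t(p)$.
\item[(R2)] If $s(p)\in\dom F$, then the straight relation starting there is $pq$ with $p\to q$. If $p$ is an arrow and $s(p)\in\sS$, then no element of $R(p)$ starts at $t(p)$.
\end{enumerate}

\begin{lemma}\label{lem:chain}
There are paths $p_0\to p_1\to\cdots\to p_{r-1}$ with $\pd p_1<\infty$ and the following property. Put $u_j=t(p_{j-1})$ and $w_j=s(p_j)$. Every index $1\le j\le r-1$ is of one of two types.
\begin{itemize}
\item \emph{Crossing}: $w_j=\bar u_j$, both $p_{j-1}$ and $p_j$ are arrows, $w_{j-1}\in\sS$ and $u_{j+1}\in\sE$.
\item \emph{Straight}: $w_j=u_j$ and $p_{j-1}p_j$ is a straight relation, so that $F(w_{j-1})=u_{j+1}$.
\end{itemize}
Call a straight index $j$ \emph{plain} if $\bar u_j$ is isolated, and \emph{exceptional} otherwise. Only $1$ and $r-1$ can be exceptional. If $1$ is, there is an arrow $\gamma$ with $t(\gamma)=\bar u_1$ and $s(\gamma)\in\sS$. If $r-1$ is, there is an arrow $\beta$ with $s(\beta)=\bar u_{r-1}$ and $t(\beta)\in\sE$. For crossing and plain $j$ we have $R(p_{j-1})=\{p_j\}$.
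\end{lemma}

\begin{proof}
If $U$ is indecomposable and non-projective with $\Ext^1(U,A)=0$, then $\Omega U$ is indecomposable and non-projective; compare \cite{RZ20}. Indeed, an idempotent of $\End(\Omega U)$ extends to the projective cover. The extension is nilpotent or invertible, because the induced endomorphism of $U$ is. If $\Omega U$ were projective, the cover would split. Thus $\Omega^jW$ is indecomposable and non-projective for $j\le r-1$.

Submodules of projectives are sums of string modules with simple top \cite[Proposition 2]{HS05}. Since $\Omega^2W$ is indecomposable, $\Omega W\cong eA/p_1A$ for a primitive idempotent $e$ and a path $p_1$. By \eqref{eq:syz} we obtain paths with $R(p_{j-1})=\{p_j\}$ for $2\le j\le r-2$, and $R(p_{r-2})\ne\emptyset$.

For $1\le j\le r-2$, the vanishing of $\Ext^1(\Omega^jW,A)$ says that the common left annihilator of $R(p_j)$, among the paths ending at the same vertex as $p_j$, is $Ap_j$. Dually, since $\Omega W$ embeds in a projective, the common right annihilator of $L(p_1)$ in $eA$ is $p_1A$.

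So at each index $2\le j\le r-2$ we have a perfect pair, that is, $R(p_{j-1})=\{p_j\}$ and $L(p_j)=\{p_{j-1}\}$. The same holds at $j=1$ if $L(p_1)$ has a single element $p_0$, and at $j=r-1$ if $R(p_{r-2})$ has a single element $p_{r-1}$. By (R1), (R2) and their duals, a perfect pair is crossing or plain.

Suppose that $R(p_{r-2})=\{\beta,p_{r-1}\}$, where $\beta$ is the arrow of (R1). A path ending at $u_{r-1}$ annihilates $\beta$, so it annihilates $p_{r-1}$ only if it ends with $p_{r-2}$. Hence $p_{r-2}p_{r-1}$ is a straight relation. A path ending at $\bar u_{r-1}$ annihilates $p_{r-1}$, so it cannot annihilate $\beta$. Hence $t(\beta)\in\sE$. The case $|L(p_1)|=2$ is dual.
\end{proof}

Call a path \emph{late} if it is reached from $p_{r-2}$ by at least one step $\to$. A late path has finite $\pd$ and differs from $p_0,\dots,p_{r-2}$. The arrow $\beta$ is late if it exists.

Some late path has $R=\emptyset$. Let $\alpha$ be its last arrow. Then
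\begin{equation}\label{eq:alpha}
R(\alpha)=\emptyset,\qquad s(\alpha)\in\sS,\qquad \overline{t(\alpha)}\text{ is not a source.}
\end{equation}
Let $a_j$ denote the first arrow of $p_j$.

\begin{lemma}\label{lem:shadow}
For each $j$ there are paths $a_j=q_j\to q_{j+1}\to\cdots\to q_{r-1}$ such that $q_i$ is an initial subpath of $p_i$ when $i-j$ is even, and $q_i$ ends with $p_i$ when $i-j$ is odd.
\end{lemma}

\begin{proof}
Let $q_i$ be an initial subpath of $p_i$. If $i+1$ is crossing, then $q_i=p_i$, and we take $q_{i+1}=p_{i+1}$. If $i+1$ is straight, define $q_{i+1}$ by $q_iq_{i+1}=p_ip_{i+1}$. Now let $q_i$ end with $p_i$. Then $q_ip_{i+1}=0$, so an initial subpath of $p_{i+1}$ lies in $R(q_i)$.
\end{proof}

\subsection{The case without crossing indices}

We show that this case does not occur. Put $u_0=w_0$, so that $u_{j+2}=F(u_j)$ for $0\le j\le r-2$. Consider the two sequences formed by the $u_j$ with even and with odd index. As $F$ is injective, each either lies on a cycle of $F$, in which case we call it \emph{periodic}, or has distinct terms and misses all cycles. They are not both periodic, since (R2) would then continue $p_1\to p_2\to\cdots$ forever.

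Let $V=\{u_2,\dots,u_{r-2}\}\subseteq\dom F\cap\im F$. The half-edges opposite to $V$ are isolated. So $V$ lies over $|V|$ distinct vertices, and every other non-isolated half-edge lies over one of the remaining vertices. As $\sS\neq\emptyset$, we have $|V|\le n-1$. Each sequence has at least $n-2$ indices in $[2,r-2]$, so $|V|\ge n-2$.

\medskip
\emph{Case $|V|=n-1$.} Suppose that $u_{r-1}\notin V$. It lies in $\im F$, and $\sE\neq\emptyset$, so $\sE=\{\bar u_{r-1}\}$. Then $r-1$ is exceptional and $t(\beta)=s(\beta)$. So a power of $\beta$ is a straight relation, which contradicts $t(\beta)\in\sE$. Hence $u_{r-1}\in V$, and dually $u_1\in V$.

Each sequence has at least $n-1$ indices in $[1,r-1]$. So a non-periodic one fills $V$. The other one meets it, hence is non-periodic and also fills $V$. It follows that $r=2n-1$ and that $u_0,u_r\notin V$. These two are distinct, since otherwise the odd sequence would be periodic. So $u_0=\bar u_r$ and $\sS=\{u_r\}$.

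Now $p_{r-1}\to a_0$, so $a_0$ is late. Apply (R2) repeatedly, starting from $a_0$. The process must stop, and it can stop only at a path starting at $u_r$. The preceding path $q$ ends at $u_r$, so $q\to a_0$. This is a cycle, a contradiction.

\medskip
\emph{Case $|V|=n-2$.} As before, both sequences are non-periodic and fill $V$, and $r=2n-1$. Then $u_2=u_3$, both being the only element of $V\setminus F(V)$. Hence
\[
u_{2i}=u_{2i+1}=:z_i\qquad(0\le i\le n-1).
\]
The paths $p_{2i}$ are closed. They have a common length $m$, because $p_{2i}p_{2i+1}=p_{2i+1}p_{2i+2}$ is the straight relation starting at $z_i$.

By Lemma \ref{lem:shadow}, a path $q_{r-2}$ ending at $z_{n-1}$ is reached from $a_0$. If $\bar z_{n-1}=z_0$, then $p_{r-1}\to a_0$ and $q_{r-2}\to a_0$, which gives a cycle. So $z_0$ and $z_{n-1}$ lie over the two remaining vertices.

The $z_i$ lie on a closed straight path, of minimal length $N$ dividing $m$. Number its half-edges by the integers modulo $N$, and write $[x,y]$ for the straight path from position $x$ to position $y$. In the manner of \cite{Gu85}, let $f(x)$ be the least integer such that $[x,f(x)+m]$ is zero. The function $f$ is non-decreasing, and $f(x+N)=f(x)+N$. Choose integer representatives with $z_{i+1}=f(z_i)$.

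The path $[x,x+m]$ is nonzero exactly when $f(x)>x$. In that case $[x,x+m]\to[x,f(x)]$. Moreover $[x,f(x)]\to[f(x),f(x)+m]$ whenever the latter is nonzero. Since $p_{r-1}=[z_{n-1},z_{n-1}+m]$ has finite $\pd$, the sequence $f^i(z_0)$ reaches a fixed point $\phi$, and a late path ends at $\phi$. As $\phi-N$ is also fixed,
\[
z_0<z_1<\cdots<z_{n-1}<\phi<z_0+N .
\]
So $\phi$ is one of $\bar z_0,\bar z_{n-1}$. Let $\psi$ be the other. It is the only further half-edge that can lie on the closed path. Let $b$ be the arrow starting at $z_{n-1}$. It ends at $\phi$ or at $\psi$.

Suppose that $\phi=\bar z_{n-1}$. Then $b$ is late. It cannot end at $\phi$, as this would give $b\to b$. So the closed path runs through $z_0,\dots,z_{n-1},\psi,\phi$ in this order, with $\psi=\bar z_0$. We obtain the cycle
\[
b\to a_0\to\cdots\to q_{r-2}\to[\phi,\phi+1]\to[\psi,\phi]\to b .
\]

Suppose that $\phi=\bar z_0$. Then $a_0=[z_0,z_0+1]$ is late. Each step in Lemma \ref{lem:shadow} has the form $[x,y]\to[y,f(x)+m]$. So $q_{r-1}=[z_{n-1},f^{n-1}(z_0+1)]$, and $f^{n-1}(z_0+1)\le\phi$. If $q_{r-1}$ ends at $\phi$, then $q_{r-1}\to a_0$. Otherwise it ends at $\psi=\bar z_{n-1}$, and $q_{r-1}=b\to b$. In both cases we obtain a cycle.

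\subsection{The case with a crossing index}

Let $k$ be the least crossing index. The letter $c$ will always denote a crossing index. Since $p_{k-1}$ and $p_k$ are arrows, Lemma \ref{lem:shadow} shows that for $j<k$ the path $p_k$ is reached from $a_j$ in $k-j$ steps. Therefore
\begin{equation}\label{eq:early}
\pd a_j>\pd p_{j+1}\qquad(0\le j<k).
\end{equation}
In particular, $a_0$ is not late and differs from $p_1,\dots,p_{r-1}$.

If $1$ is exceptional, we now \emph{redefine} $u_1$ to be $t(\gamma)=\bar w_1$. Call the targets $u_1,\dots,u_r$ the \emph{values}. A value is \emph{repeated} if it occurs for more than one index.

\begin{lemma}\label{lem:values}
\begin{enumerate}[\rm(1)]
\item If $i$ is crossing, or if $i=1$ is exceptional, then $u_i\ne u_j$ for all $j>i$.
\item The values $u_1,\dots,u_k$ are distinct, and so are $u_k,\dots,u_r$. Hence a repeated value occurs exactly twice, as $u_i=u_j$ with $i<k<j$ and $i$ plain.
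\item If $u_{c+1}$ or $u_{c+2}$ is repeated, then it equals $u_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equality would give $p_{j-1}\to a_i$, and so $\pd a_i<\pd p_i$. For crossing $i$ we have $a_i=p_i$. For $i=1$ exceptional, \eqref{eq:early} gives $\pd a_1\ge\pd p_1$.

(2) Suppose that $u_i=u_j$ with $i<j\le k$ and $j$ maximal. By (1), $i$ is plain. Hence $j$ is plain and $w_i=w_j$. As $i+1$ is straight, $w_j\in\dom F$, so $j+1$ is straight. Then $j+2\le k$ and $u_{i+2}=u_{j+2}$, contrary to maximality.

Suppose that $u_i=u_j$ with $k\le i<j$ and $i$ minimal. By (1), $i>k$. If $u_i\in\sE$, then $i-1$ and $j-1$ are crossing and $p_{i-1}=p_{j-1}$, which is impossible. So both are straight, $i-2\ge k$, and $w_{i-2}=w_{j-2}$. Neither $i-2$ nor $j-2$ is exceptional. So both are crossing or both are plain, according as $\bar w_{i-2}$ is a target or not. Thus $u_{i-2}=u_{j-2}$, contrary to minimality.

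(3) Otherwise it equals $u_i=F(w_{i-2})$ for some $2\le i<k$. Since $u_{c+1}\in\sE$, it is $u_{c+2}$, and $c+1$ is straight. Then $w_c=w_{i-2}$, so $p_c=a_{i-2}$. This contradicts \eqref{eq:early}.
\end{proof}

The opposite of a repeated value is isolated, so it is not a source. Let $\delta$ be the number of targets that are not values. Let $\varepsilon$ be the number of non-sources that are not opposite to a repeated value. Counting the values, and then the repeated values, gives
\[
r=(|Q_1|-\delta)+(2n-|Q_1|-\varepsilon),\qquad\text{so}\qquad\delta+\varepsilon=2n-r\le1 .
\]
Let $b'$ be the last arrow of $p_{r-1}$. If $r-1$ is exceptional, then $\beta\neq b'$, because $t(\beta)\in\sE$ and $t(b')\in\im F$.

\medskip
\emph{Case $\delta=0$.} The set $\sE$ is contained in $\{u_1\}\cup\{u_{c+1}\}_c$. The set $\sS$ contains the sources of the distinct arrows $\alpha$ and $p_{c-1}$, and also that of $\gamma$ if $1$ is exceptional. Since $|\sS|=|\sE|$, the index $1$ is not exceptional, $u_1\in\sE$, and $u_1$ differs from all $u_{c+1}$. So $u_1$ is not repeated. By Lemma \ref{lem:values}(3), no $u_{c+1}$ or $u_{c+2}$ is repeated.

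Suppose that $k\ge2$. Then $1$ is plain, $\bar u_1$ accounts for $\varepsilon=1$, and every other plain index has a repeated value. So no plain index follows a crossing one, and the indices $k,\dots,r-2$ are crossing. It follows that no value is repeated, that $k=2$, and that $\bar u_1$ is the only non-source. The arrows of $Q$ are $p_1,\dots,p_{r-2}$, $b'$ and the last arrow $b$ of $p_0$.

The arrow starting at $\bar u_r$ is late. It is not $b'$, as that would give $b'\to b'$, so it is $b$. If $r-1$ were exceptional, then $\beta=b$ as well, giving $u_{r-1}=u_r$. So $r-1$ is crossing and $b'=p_{r-1}$. Now no arrow can be $a_0$, by \eqref{eq:early}. This is a contradiction.

Hence $k=1$ and no value is repeated. By \eqref{eq:alpha}, $\varepsilon=1$, and $\overline{t(\alpha)}$ is the only non-source. If there were a plain index, the least one, $j$, would have $u_j=t(\alpha)$. Then $p_{j-1}=\alpha$, contrary to $R(\alpha)=\emptyset$. If $r-1$ were exceptional, then $t(\beta)\in\sE$ would make the late arrow $\beta$ one of $p_0,\dots,p_{r-2}$. So all indices are crossing and all targets lie in $\sE$. We have reached the following situation.
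\begin{enumerate}
\item[(I)] $r=2n-1$, the arrows are $p_0,\dots,p_{r-1}$, the only non-source is $\bar u_r$, and there is no straight relation.
\end{enumerate}

\medskip
\emph{Case $\delta=1$.} Here $r=2n-1$ and $\varepsilon=0$. So $t(\alpha)$ is a repeated value, and so is the value at every plain index. Let $j>k$ be least with $u_j$ repeated. No index in $[k,j-1]$ is plain, so $j$ has the form $c+1$ or $c+2$. By Lemma \ref{lem:values}, $u_j=u_1$, the index $1$ is plain, and no other index of this form has a repeated value.

Suppose that $j<r$. Then $j$ is plain and $j-1$ is crossing. There is no plain index greater than $j$, since the least one would have the form $c+1$ or $c+2$. So the only other value that could be repeated is $u_r$, and only if $r-2=j$ and $r-1$ is straight. In that event $u_r=F(u_1)$, so the index $2$ is plain and $u_r=u_3$. But then $u_2$ is not repeated, which is impossible. Hence $u_j$ is the only repeated value. This gives $t(\alpha)=u_j$ and $\alpha=p_{j-1}$, contrary to $R(\alpha)=\emptyset$.

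So $j=r$, and $u_1$ is the only repeated value. Thus $k=2$, the only non-source is $\bar u_1$, and $|Q_1|=2n-1$. The indices $2,\dots,r-2$ are crossing. The arrows are $p_1,\dots,p_{r-2}$, $b'$ and one more.

If $r-1$ is exceptional, the extra arrow is $\beta$. As $t(\beta)\ne u_1$, a late arrow other than $\beta$ starts at $\overline{t(\beta)}$, and it must be $b'$. Then no arrow can be $a_0$. So $r-1$ is crossing, and we are in the following situation.
\begin{enumerate}
\item[(II)] $r=2n-1$, the arrows are $a_0,p_1,\dots,p_{r-1}$, the indices $2,\dots,r-1$ are crossing, $u_r=u_1=w_1$, and $\bar u_1$ is isolated.
\end{enumerate}

\medskip
\emph{The parity of $n$.} In (I) and (II) there is exactly one non-source and one non-target. Let $\sigma$ be the permutation of the half-edges that sends the former to the latter and sends $s(a)$ to $t(a)$ for every arrow $a$. Let $\iota(h)=\bar h$, so that $\operatorname{sgn}\iota=(-1)^n$. A cycle of $\sigma$ that avoids the non-source is a closed straight path, so it meets $\dom F$.

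In (I), $\dom F$ is empty, so $\sigma$ is a $2n$-cycle. The permutation $\iota\sigma$ is the $2n$-cycle $(w_0,\dots,w_{r-1},\bar u_r)$.

In (II), $\dom F\subseteq\{w_0,w_{r-1}\}$. These two half-edges lie on the same cycle of $\sigma$, because both $p_0$ and $p_{r-1}$ end at $u_1$. So $\sigma$ is a $(2n-1)$-cycle fixing $\bar u_1$. The permutation $\iota\sigma$ is the $(2n-1)$-cycle $(w_1,\dots,w_{r-1},\bar u_1)$.

In both situations $\sigma$ and $\iota\sigma$ have the same sign. Hence $n$ is even, and Proposition \ref{prop:estimate} is proved. \qed

\end{document}
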